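\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\GS}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{e^{\perp}}
\newcommand{\hp}{h^{\perp}}
\newcommand{\tp}{\tilde p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
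\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Completeness of the Bethe ansatz]
{Completeness of the Bethe ansatz\\ for quantum toroidal $\mathfrak{gl}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bethe ansatz for quantum toroidal $\gl_1$ is complete in tensor
products of Fock modules. The evaluation parameters are arbitrary, provided the
factors are suitably ordered, and the twist is arbitrary outside an explicit set of
resonances. Each graded component is the regular representation of the Bethe algebra,
and this algebra is the algebra of functions on the scheme of limits of admissible
solutions of the Bethe equation. We deduce the number of admissible solutions for
generic parameters, and the simplicity of the spectrum in a unitary regime which
includes the homogeneous periodic model.
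\end{abstract}

\maketitle

\section{Introduction}
The Bethe ansatz attaches eigenvectors of commuting Hamiltonians to solutions of a
system of algebraic equations. It is called complete if it accounts for all
eigenvectors. Completeness is a delicate matter, since some solutions produce nothing,
while for special parameters some eigenvectors come from points where the equations
degenerate. For the XXX model the problem was settled by identifying the algebra of
Hamiltonians with the algebra of functions on a finite scheme, see \cite{MTV}, \cite{T}.

In this paper we obtain a result of this kind for the XXZ type model associated to the
quantum toroidal $\gl_1$ algebra, introduced by Feigin, Jimbo, Miwa and Mukhin
\cite{FJMM1}. The algebra depends on numbers $q_1,q_2=q^2,q_3$ with $q_1q_2q_3=1$.
The Hamiltonians depend on a twist $p$ and act in a tensor product
$V=\F(u_1)\otimes\dots\otimes\F(u_k)$ of Fock modules. We write $\bu=(u_1,\dots,u_k)$.
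The dimension $d$ of the graded component $V_n$ is the number of $k$-tuples of
partitions of total size $n$. The Bethe equation is
\begin{align}\label{BAE}
pq^{-k}\prod_{j=1}^k\frac{a_i-q_2u_j}{a_i-u_j}
\prod_{j(\ne i)}\prod_{s=1}^3\frac{a_j-q_sa_i}{a_j-q_s^{-1}a_i}=1,
\qquad i=1,\dots,n.
\end{align}

For generic $\bu$ and $p$, it is shown in \cite[Theorems 5.4, 6.2]{FJMM1} that a
solution of \eqref{BAE} gives an eigenvector in $V_n^*$ if a certain evaluation map is
non-zero. Completeness for generic $p$ is stated there as an expectation. In
\cite{FJMM2} the eigenvalues of all transfer matrices are expressed through polynomials
satisfying a $TQ$ relation, and in \cite{AO} Bethe eigenfunctions are constructed for
all Nakajima quiver varieties. These results do not determine which solutions occur,
or whether an eigenvector is determined by its solution. Note that \eqref{BAE} with
the denominators cleared has too many solutions: for $n=3$ every triple
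$(x,q_1x,q_1q_2x)$ is one. For $k=1$ and $n\le21$, solutions labeled by partitions
were recently computed numerically in \cite{PZZ}.

\medskip

Let us describe our results. We call $a=(a_1,\dots,a_n)\in(\C^\times)^n/\GS_n$
{\it admissible} if the $a_i$ are distinct and no numerator or denominator in
\eqref{BAE} vanishes. We call $p\in\C$ {\it non-resonant} if
\begin{align}\label{nonres}
(pq^{k})^r\ne1,\quad (pq^{-k})^r\neq1\qquad (1\le r\le n),
\end{align}
and we call $\bu$ {\it well ordered} if
\begin{align}\label{order}
u_i/u_j\neq q_1^aq_3^b\qquad (i<j,\ a,b\ge1).
\end{align}
Any $\bu\in(\C^\times)^k$ becomes well ordered after a permutation. Let $Z$ be the
Zariski closure of the set of triples $(\bu,p,a)$ such that $a$ is an admissible
solution of \eqref{BAE}, and let $Z_{\bu,p}$ be its scheme theoretic fiber over $(\bu,p)$.

\medskip

The main theorem is the following: {\it for every non-resonant $p$ and every well
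ordered $\bu$, the Bethe algebra of $V_n$ is the algebra of functions on $Z_{\bu,p}$,
and $V_n$ is its regular representation.} In particular, the joint eigenvectors in
$V_n^*$, up to scalars, are in bijection with the limits of admissible solutions. They
are the values of a normalized Bethe vector, which has neither zeros nor poles at such
limits. See Theorem \ref{main}. Neither \eqref{nonres} nor \eqref{order} can be
omitted, see Section \ref{sharp sec}.

\medskip

If $u_i/u_j\notin q_1^\Z q_3^\Z$ for $i\ne j$, then for all but finitely many $p$ there
are exactly $d$ admissible solutions, and their Bethe vectors form a basis, see
Corollary \ref{basis}. This confirms the expectation of \cite{FJMM1}. If $q>0$ and,
for instance, $0<q_1,q_3<1$, then the spectrum is simple whenever $|p|=1$ and
$|u_1|=\dots=|u_k|$, see Theorem \ref{simple}.

We follow \cite{FJMM1} in realizing $V_n$ as the quotient $M_n/J_p$ of a space of
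symmetric functions by a space of $p$-commutators. The main new step is Theorem
\ref{cyclic}: for all $\bu$ and $p$ this quotient is a cyclic module over symmetric
Laurent polynomials. For $p=0$ this is a shuffle algebra counterpart of Kirwan
surjectivity \cite{MN}. We then bound the dimension of the quotient from above by the
technique of slopes of \cite{FHHSY}, \cite{Ng}, and from below by constructing
solutions for small $p$. The bounds coincide, so the quotients form a flat family.

The count of solutions by perturbation of the twist is used for the XXX and XXZ models
in \cite{TV}, and singular solutions of the XXX model are treated as limits in
\cite{NW}. In our case the equation at $p=0$ is degenerate. For $k=1$ the leading terms
of the solutions were obtained in \cite{PZZ} under an assumption on their orders of
vanishing. The passage from a cyclic vector to a simple spectrum follows the idea of
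\cite{MTV}.

We do not treat modules other than tensor products of Fock modules. We also do not
decide whether, for special $\bu$ such as $u_1=\dots=u_k$, all points of $Z_{\bu,p}$
are admissible for generic $p$.

\medskip

The plan is as follows. Section \ref{alg sec} introduces the Hamiltonian and the Bethe
algebra. In Section \ref{shuffle sec} we study the quotient $M_n/J_p$, using a
filtration which is treated in Appendix \ref{gordon sec}. In Section \ref{sol sec} we
identify the quotient with the functions on $Z_{\bu,p}$. The main theorem is proved in
Section \ref{Bethe sec}, and the simplicity of the spectrum in Section \ref{real sec}.

\section{Quantum toroidal $\gl_1$}\label{alg sec}
In this section we recall the model, using the conventions of \cite{FJMM1}. As in that
paper, we assume that $q_1^aq_3^b\ne1$ for all $(a,b)\in\Z^2\setminus\{(0,0)\}$. We fix
$k,n\ge1$ and set
\begin{align*}
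\beta_r=(1-q_1^r)(1-q_3^r),\qquad \tp=pq^{-k},\qquad
\gamma=\beta_1^{-1}(u_1+\dots+u_k).
\end{align*}

\subsection{Fock modules}
Of the generators of the quantum toroidal algebra $\E$ we need only the elements
$\hp_r$ ($r\ne0$) and the current $\ep(z)=\sum_m\ep_mz^{-m}$. We abbreviate
$\psi^{+,\perp}(z)$ to
\begin{align*}
\psi(z)=\sum_{j\ge0}\psi_jz^{-j}=\exp\Bigl(\sum_{r\ge1}(1-q_2^r)\beta_r\hp_rz^{-r}\Bigr).
\end{align*}
The Fock module $\F(u)$ is the space $\C[t_1,t_2,\dots]$, $\deg t_r=r$. With
$\partial_r=\partial/\partial t_r$, the action is given by $\hp_{-r}=t_r/r$,
$\hp_r=-q^{-r}\beta_r^{-1}\partial_r$ ($r>0$) and
\begin{align*}
\ep(z)=\frac{u}{\beta_1}\exp\Bigl(\sum_{r\ge1}\frac{\beta_r}{r}t_rz^r\Bigr)
\exp\Bigl(-\sum_{r\ge1}\partial_rz^{-r}\Bigr).
\end{align*}
If $V'$ and $V''$ are tensor products of $k'$ and $k''$ Fock modules, then the action
in $V'\otimes V''$ is
\begin{equation}\label{copro}
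\begin{aligned}
&\ep(z)\mapsto\ep(q^{-k''}z)\otimes\psi(q^{-k''}z)+1\otimes\ep(z),\\
&\psi(z)\mapsto\psi(z)\otimes\psi(q^{k'}z),\qquad
\hp_{-r}\mapsto q^{k''r}\hp_{-r}\otimes1+1\otimes\hp_{-r}.
\end{aligned}
\end{equation}
Thus $V=\F(u_1)\otimes\dots\otimes\F(u_k)$ is the space of polynomials in variables
$t_{j,r}$, $1\le j\le k$, $r\geq1$, for all values of the parameters.

\subsection{The Hamiltonian and the Bethe algebra}
Let $\CT$ denote the constant term in $z$. The first Hamiltonian is
\begin{align*}
H_p=\CT\ \ep(z)D(z),\qquad
D(z)=\sum_{j\ge0}D_jz^{-j}
=\exp\Bigl(\sum_{r\ge1}\frac{(1-q_2^r)\beta_r\,p^r}{1-\tp^{\,r}}\hp_rz^{-r}\Bigr).
\end{align*}
For small $p$ we have $D(z)=\prod_{j\ge1}\psi(\tp^{\,-j}q^{-k}z)$. So $H_p$ is the
operator $\tilde e_0^\perp(p)$ of \cite[Lemma 5.1]{FJMM1}. For $k>1$ the shift $q^{-1}$
printed there has to be read as $q^{-k}$ in order to agree with \eqref{BAE}.

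Let $\Sigma_r$ be the $k\times k$ matrix with entries $1$ at $(j,j+1)$ for $j<k$,
$p^r$ at $(k,1)$, and $0$ elsewhere. Set
\begin{align*}
A^{(r)}=(1-q^r\Sigma_r)(1-q^{-r}\Sigma_r)^{-1}.
\end{align*}
Condition \eqref{nonres} says that $A^{(1)},\dots,A^{(n)}$ are defined and invertible.

\begin{lem}\label{H expl}
We have $H_p=\beta_1^{-1}\sum_{j=1}^ku_j\CT E_j(z)$, where
\begin{align*}
E_j(z)=\exp\Bigl(\sum_{r}\frac{\beta_r}{r}t_{j,r}z^r\Bigr)
\exp\Bigl(-\sum_{r,i}A^{(r)}_{ji}\partial_{i,r}z^{-r}\Bigr).
\end{align*}
\end{lem}
\begin{proof}
Indicate the tensor factors by subscripts. By \eqref{copro},
\begin{align*}
\ep(z)=\sum_j\ep_{(j)}(q^{j-k}z)\prod_{i>j}\psi_{(i)}(q^{i-1-k}z),\qquad
\hp_r=\sum_iq^{(1-i)r}\hp_{r,(i)}\quad(r>0).
\end{align*}
In the $j$-th summand of $\ep(z)D(z)$ replace $z$ by $q^{k-j}z$. The currents
$\psi_{(i)}$ and $D$ contribute $-(1-q_2^r)\partial_{i,r}z^{-r}$ to the exponent with
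the coefficient $q^{(j-i)r}/(1-\tp^{\,r})$ if $i>j$, and
$q^{(j-i)r}\tp^{\,r}/(1-\tp^{\,r})$ if $i\le j$. This coefficient is the $(j,i)$ entry
of $q^{-r}\Sigma_r(1-q^{-r}\Sigma_r)^{-1}$. Adding the contribution of $\ep_{(j)}$, we
get $A^{(r)}_{ji}$.
\end{proof}

The matrix of $H_p$ in $V_n$ is a rational function of $(q,q_1,\bu,p)$. Fix values of
these parameters with $p$ non-resonant. By an {\it integral of motion} we mean a germ
at this point of a holomorphic $\End V_n$ valued function of the parameters which
commutes with $H_p$. The {\it Bethe algebra} $\cB_n\subset\End V_n$ consists of the
values of all integrals of motion at the given point. In particular, it contains the
coefficients of the transfer matrices whenever they are holomorphic at this point.

\section{Shuffle algebras}\label{shuffle sec}
In this section we extend the bimodule of \cite{FJMM1} to all $\bu$ and study its
quotient by $p$-commutators.

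Let $R$ be the ring obtained from $\C[q^{\pm1},q_1^{\pm1},u_1^{\pm1},\dots,u_k^{\pm1},p]$
by inverting all $1-q_1^aq_3^b$, $(a,b)\ne(0,0)$, and $1-(pq^{\pm k})^r$, $1\le r\le n$.
It is a Noetherian factorial domain. Its complex points are the values of the
parameters with $p$ non-resonant. We work over a ring $\K$, which is either $R$, or
$\C$ with the parameters specialized. We set
$\La_n=\K[x_1^{\pm1},\dots,x_n^{\pm1}]^{\GS_n}$.

\subsection{The bimodule $Sh_1(\bu)$}
Set $B(x)=\prod_{j=1}^k(x-u_j)$ and
\begin{align*}
\phi(\bu,x)=q^k\frac{B(q_2^{-1}x)}{B(x)},\qquad
\omega(x,y)=\frac{(x-q_1y)(x-q_2y)(x-q_3y)}{(x-y)^3}.
\end{align*}
We have $\phi(\bu,0)=q^k$, $\phi(\bu,\infty)=q^{-k}$, and $\omega(x,y)\to1$ as
$x/y\to0,\infty$.

Let $Sh_1(\bu)=\oplus_{n\geq0}M_n$, where $M_n$ is the space of functions
\begin{align*}
G=\frac{f(x_1,\dots,x_n)}{\prod_{i<j}(x_i-x_j)^2\prod_iB(x_i)},\qquad f\in\La_n,
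\end{align*}
subject to two conditions. The {\it wheel condition} says that $f=0$ if
$(x_1,x_2,x_3)$ equals $(x,q_1x,q_1q_2x)$ or $(x,q_2x,q_1q_2x)$. The {\it string
condition} says that for $2\le m\le n$
\begin{align}\label{string}
f(y,q_2^{-1}y,\dots,q_2^{1-m}y,x_{m+1},\dots,x_n)\quad\text{is divisible by}\quad
\prod_{a=1}^{m-1}B(q_2^{-a}y).
\end{align}
We call $(y,q_2^{-1}y,\dots,q_2^{1-m}y)$ a string with top $y$. If $k=1$, or if $\bu$
is generic, then \eqref{string} is equivalent to $f(u_j,q_2u_j,x_3,\dots)=0$ for all
$j$, which is the condition used in \cite{FJMM1}. For empty $\bu$ we obtain the shuffle
algebra $Sh_0=\oplus_nSh_{0,n}$.

For $G\in Sh_1(\bu'')$ in $m$ variables and $G'\in Sh_1(\bu')$ in $n-m$ variables, set
\begin{align*}
G*G'=\Sym\Bigl[G(x_1,\dots,x_m)G'(x_{m+1},\dots,x_n)
\prod_{i\le m}\phi(\bu',x_i)\prod_{i\le m<j}\omega(x_j,x_i)\Bigr],
\end{align*}
where $\Sym$ is the average over $\GS_n$. This product is associative.

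\begin{lem}
We have $G*G'\in Sh_1(\bu)$, where $\bu=(\bu',\bu'')$.
\end{lem}
\begin{proof}
By symmetry the poles on the diagonals have order at most two. On a wheel each term
vanishes, either because of $G$ or $G'$, or because of a factor $\omega$. Now restrict
a term to a string with top $y$. It vanishes unless for some $s\ge0$ the upper $s$
variables of the string belong to $G$ and the remaining ones to $G'$. Write $B=B'B''$.
Apart from differences of variables, the denominators involving $y$ are $B''(y)$ from
$G$, $B'(q_2^{-s}y)$ from $G'$, and those of the factors $\phi$. The product of these
factors $\phi$ is proportional to $B'(q_2^{-s}y)/B'(y)$. So only $B(y)$ remains, which
is \eqref{string}.
\end{proof}

In particular $Sh_1(\bu)$ is an $Sh_0$ bimodule. Let $J_p\subset M_n$ be the span of
\begin{align*}
G*F-p^mF*G\qquad(F\in Sh_{0,m},\ G\in M_{n-m},\ 1\le m\le n).
\end{align*}
Both $M_n$ and $J_p$ are $\La_n$ modules. We use the elements
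\begin{align*}
\e_n=\prod_{i<j}\frac{(x_i-q_2x_j)(x_i-q_2^{-1}x_j)}{(x_i-x_j)^2}\in Sh_{0,n},\qquad
\e_n^\bu=\frac{\e_n}{\prod_iB(x_i)}\in M_n.
\end{align*}

\subsection{A cyclic vector}
Let $\la$ be a partition of $n$ with $\ell$ parts, and let $\la'$ be its dual. Denote
by $\rho_\la$ the specialization of the variables to $\ell$ strings of lengths $\la_i$
with tops $y_i$. Let $\La_\la$ be the ring of Laurent polynomials in $y_1,\dots,y_\ell$
which are symmetric in $y_i,y_j$ whenever $\la_i=\la_j$. It is a finitely generated
$\La_n$ module via $\rho_\la$. With respect to the lexicographic order, set
\begin{align*}
M_{n,\la}=\bigcap_{\mu>\la}\Ker\rho_\mu\subset M_n.
\end{align*}
For $\bff=(f_1,\dots,f_m)$ with $m=\la_1$ and $f_a\in\La_{\la'_a}$, set
\begin{align*}
&X=f_1\e^\bu_\ell\in M_\ell,\qquad
Y=(f_2\e_{\la'_2})*\dots*(f_m\e_{\la'_m})\in Sh_{0,n-\ell},\\
&\alpha(\bff)=\prod_{a=1}^mf_a(q_2^{1-a}y_1,\dots,q_2^{1-a}y_{\la'_a})\in\La_\la.
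\end{align*}
The following is proved in Appendix \ref{gordon sec}. It holds also for $k=0$.

\begin{prop}\label{gordon}
There is a rational function $\Omega_\la(y)$ with the following properties.
\begin{enumerate}
\item We have $\rho_\la(M_{n,\la})=\Omega_\la\La_\la$. The function
$\Omega_\la\prod_iB(y_i)$ has a finite non-zero limit as any $y_i$ tends to $0$ or $\infty$.
\item Both $X*Y$ and $Y*X$ belong to $M_{n,\la}$, and
$\rho_\la(X*Y)=\Omega_\la\alpha(\bff)$. The elements $\alpha(\bff)$ span $\La_\la$.
\item If $f_1$ is multiplied by $x_1\cdots x_\ell$, then $\rho_\la(Y*X)$ is multiplied
by $q_2^{\ell-n}y_1\cdots y_\ell$.
\end{enumerate}
\end{prop}

Hence the $M_{n,\la}$ form a filtration with successive quotients $\La_\la$, whose
smallest term is $M_{n,(1^n)}=\La_n\e_n^\bu$. Over $R$, the module $M_n$ is therefore
free, and its fiber at a complex point is the space $M_n$ over $\C$. The same then
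holds for the fibers of $M_n/J_p$.

\begin{thm}\label{cyclic}
For all $\bu\in(\C^\times)^k$ and all $p\in\C$ we have $M_n=\La_n\e_n^\bu+J_p$.
\end{thm}
\begin{proof}
By induction on $\la$, it is enough to show for $\la\neq(1^n)$ that the $\La_n$ submodule
\begin{align*}
U=\Omega_\la^{-1}\rho_\la(J_p\cap M_{n,\la})\subset\La_\la
\end{align*}
is all of $\La_\la$. Suppose it is not. By Nakayama's lemma there are a maximal ideal
$\mathfrak m\subset\La_n$ and a non-zero linear functional $\xi$ on $\La_\la$ which
vanishes on $U$ and on $\mathfrak m\La_\la$.

Set $\delta=y_1\cdots y_\ell$. Since $\mathfrak m\La_\la$ has finite codimension, the
polynomials $\chi(z)$ such that $\xi(\chi(\delta)\La_\la)=0$ form a non-zero ideal of
$\C[z]$. Let $\chi$ be its monic generator.

We have $n>\ell$, so $X*Y-p^{n-\ell}Y*X$ belongs to $J_p\cap M_{n,\la}$. Therefore
\begin{align*}
\xi(\alpha(\bff))=\xi(\alpha'(\bff)),\qquad
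\alpha'(\bff)=p^{n-\ell}\Omega_\la^{-1}\rho_\la(Y*X)\in\La_\la.
\end{align*}
Replace $f_1$ by $\chi(q_2^{n-\ell}x_1\cdots x_\ell)f_1$. By Proposition \ref{gordon}(3)
we obtain
\begin{align*}
\xi\bigl(\chi(q_2^{n-\ell}\delta)\alpha(\bff)\bigr)=\xi\bigl(\chi(\delta)\alpha'(\bff)\bigr)=0.
\end{align*}
The $\alpha(\bff)$ span $\La_\la$, so $\chi(z)$ divides $\chi(q_2^{n-\ell}z)$. As $q_2$
is not a root of unity, $\chi$ is a power of $z$. But $\delta$ is invertible, so
$\xi=0$, a contradiction.
\end{proof}

\subsection{The subspace $N_n$}
For $G\in M_n$ and $1\le j\le n$, consider $G(\tau x_1,\dots,\tau x_j,x_{j+1},\dots,x_n)$.
Let $\deg_jG$ be its degree at $\tau=\infty$ and $\ord_jG$ its order at $\tau=0$. If
$x^e$ runs over the monomials of the numerator $f$, then
\begin{equation}\label{degs}
\begin{aligned}
&\deg_jG=\max(e_1+\dots+e_j)-j(2n-j-1+k),\\
&\ord_jG=\min(e_1+\dots+e_j)-j(j-1).
\end{aligned}
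\end{equation}
The factors $\omega$ and $\phi$ do not contribute to the degree or order of a term in a
shuffle product. We set
\begin{align*}
N_n=\{G\in M_n\mid \deg_jG\le0<\ord_jG\quad(1\le j\le n)\}.
\end{align*}
By \eqref{degs} with $j=1$, it is a finitely generated $\K$ module. Note that vanishing
at zero is required for each $j$, whereas \cite[Proposition 3.6]{FJMM1}, which we do
not use, mentions only $j=n$.

\begin{lem}\label{upper}
Over $\C$ we have $\dim N_n\le d$.
\end{lem}
\begin{proof}
Let $G\in N_n\cap M_{n,\la}$ and $\rho_\la(G)=\Omega_\la P$. This function is bounded as
$y_i\to\infty$ and vanishes as $y_i\to0$. By Proposition \ref{gordon}(1), all exponents
of $y_i$ in $P$ lie between $1$ and $k$. If $\la$ has $m_r$ parts equal to $r$, such $P$
form a space of dimension $\prod_r\binom{k+m_r-1}{m_r}$. The sum of these numbers over
$\la$ is the coefficient of $z^n$ in $\prod_r(1-z^r)^{-k}$, which is $d$.
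\end{proof}

\begin{prop}\label{reduce}
We have $M_n=N_n+J_p$ over $R$, and over $\C$ if $p$ is non-resonant.
\end{prop}
\begin{proof}
Let $G\in M_n$. Suppose first that $\mu=\max_j(\deg_jG)/j$ is positive, and let $m$ be
the largest $j$ at which the maximum is attained. Set
\begin{align*}
\Phi=\lim_{\tau\to\infty}\tau^{-\mu m}G(\tau x_1,\dots,\tau x_m,x_{m+1},\dots,x_n).
\end{align*}
This function satisfies the defining conditions of $Sh_{0,m}$ in the first $m$ variables
and those of $M_{n-m}$ in the others. Each of these two modules is the kernel of a map
of free $\K$ modules, and is itself free. Hence $\Phi=\sum_\nu F_\nu\otimes G_\nu$ lies
in $Sh_{0,m}\otimes_\K M_{n-m}$, and
\begin{align*}
G'=\sum_\nu(G_\nu*F_\nu-p^mF_\nu*G_\nu)\in J_p.
\end{align*}
The function $G'$ depends only on $\Phi$. To estimate it we may pass to the field of
fractions and take the $F_\nu$, and also the $G_\nu$, linearly independent. Then $F_\nu$
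is homogeneous of degree $\mu m$. The numerator of $\Phi$ is made of monomials of the
numerator of $G$, so \eqref{degs} gives, for $a,b\ge1$,
\begin{align*}
\deg_aF_\nu\le\deg_aG\le\mu a,\qquad \deg_bG_\nu\le\deg_{m+b}G-\mu m<\mu b.
\end{align*}
It follows that $\deg_jG'\le\mu j$, with strict inequality for $j>m$. For $j=m$, the
only terms of degree $\mu m$ are those in which the scaled variables are the variables
of $F_\nu$. So the coefficient of $\tau^{\mu m}$ in $G'$ is
\begin{align*}
\tbinom nm^{-1}\bigl(1-(pq^{-k})^m\bigr)\Phi.
\end{align*}
The scalar is invertible. Subtracting a multiple of $G'$ from $G$, we decrease the pair
$(\mu,m)$ lexicographically. Since $n!\,\mu\in\Z$, after finitely many steps we have
$\deg_jG\le0$ for all $j$.

Now suppose that $\mu=\min_j(\ord_jG)/j$ is non-positive. Let $m$ be the largest $j$ at
which the minimum is attained, and define $\Phi$ and $G'$ as before using $\tau\to0$.
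Then $\ord_aF_\nu\ge\mu a$ and $\ord_bG_\nu>\mu b$, and the coefficient of $\tau^{\mu m}$
in $G'$ is $\binom nm^{-1}(1-(pq^{k})^m)\Phi$. Subtracting a multiple of $G'$, we
decrease $(-\mu,m)$. Moreover, by homogeneity and by \eqref{degs},
\begin{align*}
\deg_aF_\nu=\mu m-\ord_{m-a}F_\nu\le\mu a\le0,\qquad \deg_bG_\nu\le\deg_bG\le0,
\end{align*}
where $\ord_0=0$. So the conditions $\deg_jG\le0$ are preserved, and after finitely many
steps we arrive in $N_n$.
\end{proof}

\section{Solutions of the Bethe equation}\label{sol sec}
In this section we construct $d$ admissible solutions and deduce that $M_n/J_p$ is the
algebra of functions on $Z_{\bu,p}$.

\subsection{Admissible solutions}
Equation \eqref{BAE} can be written as
\begin{align*}
\prod_{j(\ne i)}\omega(a_i,a_j)=p\,\phi(\bu,a_i)\prod_{j(\ne i)}\omega(a_j,a_i).
\end{align*}
Let $ev_a$ denote evaluation at $a$. The next lemma is essentially \cite[Lemma 5.3]{FJMM1}.

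\begin{lem}\label{ev}
If $a$ is an admissible solution, then $ev_a(J_p)=0$ and $ev_a(\e^\bu_n)\ne0$.
\end{lem}
\begin{proof}
Multiply the equations over $i$ in a subset $I$ of size $m$, and cancel the factors
$\omega$ with both indices in $I$. The result says that the terms of $G*F$ and
$p^mF*G$ in which $F$ has the variables $a_i$, $i\in I$, are equal. The second claim is
clear.
\end{proof}

We say that $\bu$ is in {\it general position} if $u_i/u_j\notin q_1^\Z q_3^\Z$ for
$i\ne j$. We view a $k$-tuple of partitions $\boldsymbol\la$ as a set of boxes
$b=(j,b_1,b_3)$ with $b_1,b_3\ge0$, and set $w_b=u_jq_1^{b_1}q_3^{b_3}$. We write
$c\le b$ if the boxes belong to the same partition and $c_1\le b_1$, $c_3\le b_3$. Let
$\nu(b)$ be the number of boxes $c\in\boldsymbol\la$ with $c\ge b$.

\begin{prop}\label{small p}
Let $\bu$ be in general position. For each $\boldsymbol\la$ of size $n$ there is a
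solution $(a_b(p))_{b\in\boldsymbol\la}$ of \eqref{BAE}, holomorphic near $p=0$ and
admissible for small $p\ne0$, such that $a_b(0)=w_b$. The same holds for formal power
series in $p$ over the field $\C(q,q_1,\bu)$.
\end{prop}
\begin{proof}
We introduce non-zero unknowns $s_c$ by
\begin{align*}
a_b=w_b\Bigl(1+\sum_{c\le b}s_cp^{\nu(c)}\Bigr).
\end{align*}
If $c<b$ then $\nu(c)>\nu(b)$. Hence $a_b/w_b-1$, and $a_b/w_b-a_c/w_c$ for $c<b$, have
the form $p^{\nu(b)}(s_b+O(p))$.

Consider the equation with index $b$, and let $\one_1,\one_3$ be the unit shifts of
$b_1,b_3$. The factors of the numerator which vanish at $p=0$ come from those of the boxes
\begin{align*}
b+\one_1,\quad b+\one_3,\quad b-\one_1-\one_3
\end{align*}
which belong to $\boldsymbol\la$. The vanishing factors of the denominator come in the
same way from
\begin{align*}
b-\one_1,\quad b-\one_3,\quad b+\one_1+\one_3,
\end{align*}
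and from $a_b-u_j$ if $b_1=b_3=0$. Each of these factors is a non-zero constant times
$p^{\nu(c)}(s_c+O(p))$, where $c$ is the largest box involved. For every $b$, the number
of factors with $c=b$ in the denominator exceeds that in the numerator by one. Set
$s_c=1$ and $\nu(c)=0$ for $c\notin\boldsymbol\la$. By inclusion and exclusion,
\begin{align*}
\nu(b)-\nu(b+\one_1)-\nu(b+\one_3)+\nu(b+\one_1+\one_3)=1.
\end{align*}
Therefore the powers of $p$ cancel, and the equation becomes
\begin{align*}
\frac{s_b\,s_{b+\one_1+\one_3}}{s_{b+\one_1}s_{b+\one_3}}=C_b+O(p).
\end{align*}
Here $C_b\ne0$ is a constant, and the right hand side is a rational function of $s$ and
$p$, regular at $p=0$ if all $s_c\ne0$. The left hand sides define an automorphism of
the torus $(\C^\times)^n$, since they are unitriangular. So at $p=0$ we have the
non-degenerate solution $s_b=\prod_{c\ge b}C_c$. It extends by the implicit function
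theorem, or by Hensel's lemma in the formal case. The $w_b$ are distinct, and every
factor in \eqref{BAE} has a non-zero leading term. So the solution is admissible.
\end{proof}

\subsection{The Bethe scheme}
Let $\cM$ denote the $R$ module $M_n/J_p$.

\begin{prop}\label{free}
The localization of $\cM$ at each complex point is free of rank $d$. For all $\bu$ and
all non-resonant $p$ we have $\dim N_n=d$ and $M_n=N_n\oplus J_p$.
\end{prop}
\begin{proof}
By Proposition \ref{reduce} and Lemma \ref{upper}, $\cM$ is finitely generated and its
fibers have dimension at most $d$. By Nakayama's lemma each localization has $d$
generators. On the other hand, Proposition \ref{small p} gives $d$ admissible solutions
over the field $\C(q,q_1,\bu)((p))$, which contains $R$. By Lemma \ref{ev} they define
non-zero functionals on $\cM$. These are eigenvectors of $\La_n$ with distinct
characters, so they are linearly independent. Thus $\cM$ has rank at least $d$, and the
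$d$ generators satisfy no relation. In particular $\dim M_n/J_p=d$ at each point, which
implies the second statement.
\end{proof}

Now fix $q$ and $q_1$. Let $\cP$ be the affine variety of pairs $(\bu,p)$ with
$\bu\in(\C^\times)^k$ and $p$ non-resonant, and let $S=(\C^\times)^n/\GS_n$. We define
$Z\subset\cP\times S$ to be the closure of the set of admissible solutions, with the
reduced structure. The admissible points of $Z$ are exactly the admissible solutions.

\begin{thm}\label{scheme}
The map $Z\to\cP$ is finite and flat of degree $d$. For every $(\bu,p)\in\cP$, the map
$f\mapsto f\e_n^\bu$ induces an isomorphism of $\La_n$ modules
$\cO(Z_{\bu,p})\simeq M_n/J_p$.
\end{thm}
\begin{proof}
By Proposition \ref{free}, $\cM$ restricts to a vector bundle of rank $d$ on $\cP$. The
map $f\mapsto f\e_n^\bu$ from $\cO(\cP\times S)$ to the sections of this bundle is
surjective, because it is surjective on each fiber by Theorem \ref{cyclic}. Its kernel
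is the ideal of a subscheme $Z'$ which is finite and flat of degree $d$ over $\cP$.

By Lemma \ref{ev}, every admissible solution is a point of $Z'$. Hence $Z\subset Z'$.
Conversely, let $f$ vanish on $Z$. If $\bu$ is in general position and $p\ne0$ is small
enough, then $Z'_{\bu,p}$ contains the $d$ distinct solutions of Proposition
\ref{small p}, so it is the reduced union of these points. Hence the section
$f\e^\bu_n$ vanishes at such $(\bu,p)$. These pairs are Zariski dense in $\cP$, so the
section is zero. Thus $Z'=Z$.
\end{proof}

\begin{cor}\label{count}
If $p$ is non-resonant, then \eqref{BAE} has at most $d$ admissible solutions. If $\bu$
is in general position, then for all but finitely many $p$ it has exactly $d$.
\end{cor}
\begin{proof}
The first statement is immediate. Since $Z\to\cP$ is finite and flat, the condition that
the fiber consists of $d$ distinct admissible points is Zariski open. For $\bu$ in
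general position it holds for small $p\neq0$.
\end{proof}

By flatness, the multiplicity of a point $a\in Z_{\bu,p}$ is the number of admissible
solutions which tend to $a$ when generic parameters tend to $(\bu,p)$. Note also that
for $\bu$ in general position, $Z_{\bu,0}$ consists of the $d$ points
$(w_b)_{b\in\boldsymbol\la}$.

\section{Bethe ansatz}\label{Bethe sec}
\subsection{The map $\kappa$}
We define an operator $h_1$ in $M_n$ by $h_1G=(\gamma-\sum_ix_i)G$. It is a derivation of
the product $*$.

We use the following results of \cite{FJMM1} on one Fock module, see Proposition 3.1,
Section 3.4 and Lemmas 4.1, 4.4, 4.5 there. For $r>0$ the generators $\hp_{-r}$ and
$\ep_{-r}$ are identified with non-zero elements of $Sh_{0,r}$, with coefficients in
$R$. There is an injective graded linear map $\kappa:\F(u)\to Sh_1(u)$ such that
$\kappa(1)=1$ and the relations
\begin{align}
\hp_{-r}*\kappa(v)&=\kappa(\hp_{-r}v)+q^{kr}\kappa(v)*\hp_{-r},\label{L1}\\
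\ep_{-r}*\kappa(v)&=\kappa(\ep_{-r}v)+q^{-kr}\sum_{j\ge0}\kappa(\psi_jv)*\ep_{-r-j},\label{L2}\\
h_1\kappa(v)&=\kappa(\ep_0v)+\sum_{j\ge1}\kappa(\psi_jv)*\ep_{-j}\label{L3}
\end{align}
hold with $k=1$. By \eqref{L1}, $\kappa$ is defined over $R$. Moreover, by
\cite[Corollary 3.5]{FJMM1}, the map
\begin{align}\label{free right}
\F(u)\otimes Sh_0\to Sh_1(u),\qquad v\otimes F\mapsto\kappa(v)*F,
\end{align}
is an isomorphism. Finally, by \cite[Theorem 1.1]{Ng}, the function $\hp_{-r}$ is
homogeneous of degree zero and tends to zero when a proper non-empty subset of its
variables is scaled to infinity. By homogeneity the same is true for scaling to zero.

For arbitrary $\bu$ we define $\kappa:V\to Sh_1(\bu)$ by
\begin{align*}
\kappa(v_1\otimes\dots\otimes v_k)=\kappa(v_k)*\dots*\kappa(v_1).
\end{align*}

\begin{lem}
Relations \eqref{L1}--\eqref{L3} hold for all $k$ and all $\bu$.
\end{lem}
\begin{proof}
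We use induction on $k$. Let $v=v'\otimes v''\in V'\otimes V''$, so that
$\kappa(v)=\kappa(v'')*\kappa(v')$. Applying \eqref{L2} twice, we obtain
\begin{align*}
\ep_{-r}*\kappa(v)={}&\kappa(\ep_{-r}v'')*\kappa(v')
+q^{-k''r}\sum_{j\ge0}\kappa(\psi_jv'')*\kappa(\ep_{-r-j}v')\\
&+q^{-kr}\sum_{i,j\ge0}q^{-k'j}\kappa(\psi_jv'')*\kappa(\psi_iv')*\ep_{-r-i-j}.
\end{align*}
By \eqref{copro} this is \eqref{L2} for $v$. For $h_1\kappa(v)$ we apply \eqref{L3} to
both factors, and then \eqref{L2}. We get the same expression with $r=0$ and without
the term $i=j=0$ in the last sum. This is \eqref{L3}. Relation \eqref{L1} follows by
applying it twice and using \eqref{copro}.
\end{proof}

The next statement extends \cite[Theorem 5.2]{FJMM1} to all $\bu$ and all non-resonant $p$.

\begin{prop}\label{intertw}
For $v\in V_n$ we have $\kappa(H_pv)\equiv h_1\kappa(v)\bmod J_p$.
\end{prop}
\begin{proof}
The definition of $D(z)$ gives $D(z)=\psi(z/p)D(z/\tp)$, that is,
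$D_m=\sum_{i+j=m}p^i\tp^{\,j}\psi_iD_j$. We have $H_pv=\sum_{j\ge0}\ep_{-j}D_jv$. Use
\eqref{L3} for $j=0$ and \eqref{L2} for $j>0$, and move the elements $\ep_{-m}$ from the
right to the left modulo $J_p$. We get
\begin{align*}
\kappa(H_pv)\equiv h_1\kappa(v)+\sum_{m\ge1}\ep_{-m}*
\kappa\Bigl(D_mv-\sum_{i+j=m}p^i\tp^{\,j}\psi_iD_jv\Bigr)=h_1\kappa(v).
\end{align*}
\end{proof}

\begin{prop}\label{kappa iso}
We have $\kappa(V_n)\subset N_n$. If $\bu$ is well ordered, then $\kappa:V_n\to N_n$ is
an isomorphism.
\end{prop}
\begin{proof}
The conditions defining $N_n$ are preserved by the product $*$. So for the first
statement we may assume $k=1$. By \eqref{L1}, it is enough to show that if $G$
satisfies these conditions, then so does $\hp_{-r}*G-q^rG*\hp_{-r}$. All terms are
bounded at infinity. When some variables are scaled to zero, a term tends to zero
unless these are exactly the variables of $\hp_{-r}$. The limits of the remaining terms
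cancel, because $\phi(u,0)=q$.

Since $\dim N_n=d$, it remains to prove that $\kappa$ is injective. We use induction on
$k$. Let $\bu'=(u_1,\dots,u_{k-1})$, let $B'$ be the corresponding polynomial, and set
\begin{align*}
C(x)=B'(x)\phi(\bu',x)=q^{1-k}\prod_{j<k}(x-q_2u_j).
\end{align*}
We write $B'G$ and $CG$ for the product of $G$ with $\prod_iB'(x_i)$ and $\prod_iC(x_i)$,
taken over all variables of $G$. For $v\in\F(u_k)$ and $G'\in Sh_1(\bu')$ we have
\begin{align*}
B'\bigl(\kappa(v)*G'\bigr)=\bigl(C\kappa(v)\bigr)*(B'G'),\qquad B'G'\in Sh_0.
\end{align*}
So it suffices to show that $v\otimes F\mapsto(C\kappa(v))*F$ is injective on
$\F(u_k)\otimes Sh_0$. Under the isomorphism \eqref{free right} this map is triangular
with respect to the degree of $v$. Its diagonal blocks are given by the action of $C$
in the quotients $M_m/J_0$ for the module $\F(u_k)$. By Theorem \ref{scheme} with
$k=1$ and $p=0$, the eigenvalues of this action are products of numbers
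$C(u_kq_1^aq_3^b)$ with $a,b\ge0$. Such a number vanishes only if
$u_j/u_k=q_1^{a+1}q_3^{b+1}$ for some $j<k$, which is excluded by \eqref{order}.
\end{proof}

\subsection{Completeness}
For an admissible solution $a$ we define the {\it normalized Bethe vector}
$\eta_a\in V_n^*$ by
\begin{align*}
\eta_a(v)=\frac{ev_a(\kappa(v))}{ev_a(\e_n^\bu)}.
\end{align*}

\begin{thm}\label{main}
The vector $\eta_a$ extends to a regular $V_n^*$ valued function on $Z$. Let $p$ be
non-resonant and let $\bu$ be well ordered. Then the following statements hold.
\begin{enumerate}
\item There is an isomorphism of algebras $\cB_n\simeq\cO(Z_{\bu,p})$ which sends $H_p$
to $\gamma-\sum_ix_i$. The module $V_n$ is isomorphic to the regular representation. In
particular, $\cB_n$ is a maximal commutative subalgebra of $\End V_n$.
\item For each point $a\in Z_{\bu,p}$, the vector $\eta_a$ is a non-zero eigenvector of
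$\cB_n$, on which $H_p$ acts by $\gamma-\sum_ia_i$. Every eigenvector of $\cB_n$ in
$V_n^*$ is proportional to $\eta_a$ for a unique $a$.
\item The dimension of the generalized eigenspace containing $\eta_a$ is the
multiplicity of $a$ in $Z_{\bu,p}$.
\end{enumerate}
\end{thm}
\begin{proof}
By the proof of Theorem \ref{scheme}, for $v\in V_n$ there is a unique $f_v\in\cO(Z)$
such that $\kappa(v)\equiv f_v\e_n^\bu\bmod J_p$. By Lemma \ref{ev} we have
$\eta_a(v)=f_v(a)$ for admissible solutions. This gives the extension.

By Propositions \ref{free} and \ref{kappa iso}, $\kappa$ identifies $V_n$ with $M_n/J_p$,
and $V_n\otimes R$ with $\cM$ after localization at the given point. Hence each
$f\in\La_n$ acts in $V_n$ by a matrix $T_f$ which is rational in $(q,q_1,\bu,p)$ and
regular at this point. By Proposition \ref{intertw}, $H_p=T_f$ for $f=\gamma-\sum_ix_i$.
So the $T_f$ are integrals of motion. By Theorem \ref{scheme}, their values at the given
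point form an algebra $\cB_n'\simeq\cO(Z_{\bu,p})$, and $v\mapsto f_v$ identifies $V_n$
with its regular representation.

We claim that $\cB_n'=\cB_n$. For $\bu$ in general position, the eigenvalues of $H_0$
are $\gamma-\sum_{b\in\boldsymbol\la}w_b$. These are distinct as functions of
$q_1,q_3,\bu$. So the discriminant of $H_p$ is a non-zero rational function of the
parameters. Where it does not vanish, any integral of motion $T$ commutes with all
$T_f$. By continuity this holds at the given point too. A commutative algebra is its
own commutant in the regular representation, so the value of $T$ lies in $\cB'_n$. This
proves (1).

The eigenvectors in the dual of the regular representation of $\cO(Z_{\bu,p})$ are the
multiples of evaluations at its points, and these evaluations are the $\eta_a$. The
generalized eigenspaces are dual to the local rings of $Z_{\bu,p}$. This proves (2) and (3).
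\end{proof}

Combining the theorem with Corollary \ref{count}, we obtain the following.

\begin{cor}\label{basis}
Let $\bu$ be in general position. For all but finitely many $p$, the Bethe vectors of
the admissible solutions of \eqref{BAE} form a basis of $V_n^*$, and $\cB_n$ has simple
spectrum.
\end{cor}

\subsection{The hypotheses}\label{sharp sec}
The decomposition $M_m=N_m\oplus J_p$ holds for all $m\le n$ if and only if $p$ is
non-resonant. Indeed, if $(pq^k)^r=1$, then by \eqref{L1} the element
\begin{align*}
\kappa(\hp_{-r}1)=\hp_{-r}\cdot\Bigl(\prod_{i=1}^r\phi(\bu,x_i)-q^{kr}\Bigr)
\end{align*}
is a non-zero element of $N_r\cap J_p$. If $(pq^{-k})^r=1$, the same is true of
$\kappa(\ep_{-r}1)$ by \eqref{L2}. The model itself degenerates at resonances. For
example, for $k=1$ the operator $H_p$ has a pole at $p=q$, and by Lemma \ref{H expl}
it is a scalar at $p=q^{-1}$.

The eigenvalues do not depend on the order of the factors. By continuity, the
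characteristic polynomial of $H_p$ equals that of $\gamma-\sum_ix_i$ in
$\cO(Z_{\bu,p})$ for every $\bu$. However, Theorem \ref{main}(1) can fail without
\eqref{order}. In $V_1$ we have $\gamma-H_p=\diag(u_j)A^{(1)}$, so
\begin{align*}
(\gamma-H_p-a)(1-q^{-1}\Sigma_1)=\diag(u_j-a)-\diag(qu_j-q^{-1}a)\Sigma_1.
\end{align*}
For $\bu=(q_2u,u,q_2u,u)$ and $a=q_2u$ this matrix has rank two. Thus $H_p$ has a
two-dimensional eigenspace, whereas all eigenspaces of $x$ in a quotient of
$\C[x^{\pm1}]$ are one-dimensional.

\section{Simplicity of the spectrum}\label{real sec}
In this section we assume that $q>0$, $q\ne1$, and that $q_1,q_3$ are either complex
conjugate, or positive and on the same side of $1$. We also assume that
\begin{align}\label{unitary}
|p|=1,\qquad |u_1|=\dots=|u_k|.
\end{align}
Then $p$ is non-resonant for all $n$, $\bu$ is well ordered, and $\beta_r>0$ for all $r$.
We equip $V$ with the positive definite Hermitian form such that $1$ has norm one and
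$t_{j,r}^\dagger=rq^r\beta_r^{-1}\partial_{j,r}$. The following computation is in the
spirit of the commutativity proofs in \cite{FKSW}.

\begin{prop}\label{normal}
The operator $H_p$ commutes with its adjoint.
\end{prop}
\begin{proof}
We omit the index $r$ from $A^{(r)}$ and $\Sigma_r$. The matrix $\Sigma$ is unitary,
hence $A^\dagger=q^{2r}A^{-1}$. By Lemma \ref{H expl} we have
$H_p^\dagger=\beta_1^{-1}\sum_j\bar u_j\CT E_j^*(z)$, where
\begin{align*}
E_j^*(w)=\exp\Bigl(-\sum_{r,i}\frac{q^r\beta_r}{r}(A^{-1})_{ij}t_{i,r}w^r\Bigr)
\exp\Bigl(\sum_rq^r\partial_{j,r}w^{-r}\Bigr).
\end{align*}
For $i\ne j$ the currents $E_j(z)$ and $E_i^*(w)$ commute. The products $E_j(z)E_j^*(w)$
and $E_j^*(w)E_j(z)$ equal the normal ordered product times $\varphi(w/z)$ and
$\varphi(z/w)$ respectively, where
\begin{align*}
\varphi(x)=\exp\Bigl(\sum_r\frac{q^r\beta_r}{r}x^r\Bigr)
=\frac{(1-qq_1x)(1-qq_3x)}{(1-qx)(1-q^{-1}x)}.
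\end{align*}
As a rational function, $\varphi(x)=\varphi(1/x)$. The difference of its expansions at
$0$ and $\infty$ has no constant term, so it equals $c\sum_{m\in\Z}(q^{-m}-q^m)x^m$ for
some $c$. Therefore
\begin{align*}
[H_p,H_p^\dagger]=\frac{c}{\beta_1^2}\sum_j|u_j|^2\CT\bigl(W_j^+(z)-W_j^-(z)\bigr),\qquad
W_j^\pm(z)={:}E_j(z)E_j^*(q^{\pm1}z){:}\,.
\end{align*}
In the exponent of $W_j^+(z)$, the coefficients of $r^{-1}\beta_rt_{i,r}z^r$ and
$\partial_{i,r}z^{-r}$ are $(1-q^{2r}A^{-1})_{ij}$ and $(1-A)_{ji}$. For $W_j^-(z)$ they
are $(1-A^{-1})_{ij}$ and $(q^{2r}-A)_{ji}$. The definition of $A$ gives
\begin{align*}
1-A^{-1}=q^{-r}(1-q^{2r}A^{-1})\Sigma,\qquad 1-A=q^{-r}\Sigma(q^{2r}-A).
\end{align*}
It follows that $W_{j+1}^-(z)=W_j^+(z/q)$ for $j<k$, and $W_1^-(z)=W_k^+(pz/q)$. Since the
$|u_j|$ are equal, the constant terms cancel.
\end{proof}

\begin{thm}\label{simple}
Under the assumptions of this section, $\cB_n$ is diagonalizable with simple spectrum
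for every $n$. The scheme $Z_{\bu,p}$ consists of $d$ distinct points, and their
normalized Bethe vectors form an orthogonal basis of $V_n^*$. In particular, this holds
for $p=1$ and $u_1=\dots=u_k$.
\end{thm}
\begin{proof}
Proposition \ref{normal} does not use the multiplicative independence of $q_1,q_3$. The
parameters satisfying the assumptions of this section form a real analytic set, no
non-empty open part of which lies in a complex hypersurface. So the given point is a
limit of points of this set at which $H_p$ has simple spectrum in $V_n$. At these
points $H_p$ is normal, hence so is every operator commuting with it. The Hermitian
form depends continuously on the parameters, so all elements of $\cB_n$ are normal.
Thus $\cB_n$ is diagonalizable in an orthogonal basis, and $\cO(Z_{\bu,p})$ is reduced.
The theorem now follows from Theorem \ref{main}.
\end{proof}

\appendix
\section{Gordon filtration}\label{gordon sec}
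Here we prove Proposition \ref{gordon}. The count of zeros is that of \cite{FHHSY} and
\cite{Ng}, with the string condition added. We write $x_{i,a}=q_2^{1-a}y_i$,
$1\le a\le\la_i$, for the elements of the $i$-th string.

Let $G\in M_{n,\la}$ have numerator $f$, and let $i<j$. If we specialize only the
$i$-th string, then by the wheel condition $f$ becomes divisible by the distinct linear
factors $x-q_1x_{i,a}$ and $x-q_3x_{i,a}$, where $a<\la_i$ and $x$ is any other variable.
Hence $\rho_\la(f)$ is divisible by the product of these factors over $x=x_{j,b}$.

Next, suppose that $x_{j,b}=q_2y_i$ or $x_{j,b}=q_2^{-\la_i}y_i$. Then a non-empty part
of the $j$-th string prolongs the $i$-th one, and the variables form strings whose
lengths make a partition $\mu>\la$. So $\rho_\la(f)$ vanishes at these $2\la_j$ distinct
values of $y_j/y_i$. Finally, by \eqref{string}, $\rho_\la(f)$ is divisible by
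$\prod_{a\ge2}B(x_{i,a})$ for each $i$.

The divisors of the three kinds, as well as those for different pairs $(i,j)$, are
coprime. We conclude that $\rho_\la(G)$ is a Laurent polynomial times
\begin{align*}
\Omega^0_\la=\prod_i\frac1{B(y_i)}\prod_{i<j}\prod_{b=1}^{\la_j}
\frac{(x_{j,b}-q_2y_i)(x_{j,b}-q_2^{-\la_i}y_i)
\prod_{a<\la_i}(x_{j,b}-q_1x_{i,a})(x_{j,b}-q_3x_{i,a})}
{\prod_{a\le\la_i}(x_{j,b}-x_{i,a})^2}.
\end{align*}
Note that $\Omega_\la^0\prod_iB(y_i)$ has a finite non-zero limit as any $y_i$ tends to
$0$ or $\infty$.

Now consider $X*Y$ or $Y*X$. Each is a product of $m$ factors with $\la'_1,\dots,\la'_m$
variables, and its terms correspond to distributions of the variables among the
factors. Apply $\rho_\mu$. A term vanishes if two neighbors $x$, $q_2^{-1}x$ in a string
belong to the same factor, because of $\e$. It also vanishes if $x$ belongs to a factor
to the right of the one containing $q_2^{-1}x$, because of $\omega$. So in a surviving
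term the factors move strictly to the right as we go down each string. In particular,
each factor contains at most one element of each string, and
\begin{align*}
\mu_1+\dots+\mu_s\le\sum_a\min(s,\la'_a)=\la_1+\dots+\la_s\qquad\text{for all } s.
\end{align*}
This excludes $\mu>\la$, so both products lie in $M_{n,\la}$.

For $\mu=\la$ all these inequalities are equalities. Hence the factor with $\la'_a$
variables contains exactly one element of each of the first $\la'_a$ strings, and only
one distribution survives. In $Y*X$ the factor $X$ receives the lowest elements
$q_2^{1-\la_i}y_i$, which proves (3). In $X*Y$ the $a$-th factor receives
$x_{1,a},\dots,x_{\la'_a,a}$. Thus $\rho_\la(X*Y)=\Omega_\la\alpha(\bff)$, where we
define $\Omega_\la$ to be the value for $f_1=\dots=f_m=1$.

The span of the $\alpha(\bff)$ is an algebra. It contains the positive and negative
power sums of $y_1,\dots,y_{\la'_a}$ for each $a$. Taking differences, we get the power
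sums in each group of variables with equal $\la_i$, and these generate $\La_\la$. This
proves (2).

The function $\Omega_\la\prod_iB(y_i)$ is the product of a non-zero rational number, of
factors linking different strings, and of numbers $\omega(q_2^{-c},1)$ with $c\ge1$. So
it has a finite non-zero limit as any $y_i$ tends to $0$ or $\infty$. Therefore the
Laurent polynomial $\Omega_\la/\Omega_\la^0$ is a constant. Sending $y_1,y_2,\dots$ to
infinity one after another, we see that this constant is a product of a non-zero
rational number, a monomial in $q_1,q_3$ and the numbers $\omega(q_2^{-c},1)$. So it is
a unit of $\K$. It follows that $\rho_\la(G)/\Omega_\la$ is a Laurent polynomial for
every $G\in M_{n,\la}$. It lies in $\La_\la$, since $\rho_\la(G)$ and $\Omega_\la$ are
symmetric in strings of equal length. Together with (2) this proves (1). \qed

\begin{thebibliography}{FHHSY}
\bibitem[AO]{AO} M. Aganagic and A. Okounkov,
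{\it Quasimap counts and Bethe eigenfunctions},
Mosc. Math. J. {\bf 17} (2017), 565--600

\bibitem[FHHSY]{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida,
{\it A commutative algebra on degenerate $\mathbb{C}P^1$ and Macdonald polynomials},
J. Math. Phys. {\bf 50} (2009), 095215

\bibitem[FJMM1]{FJMM1} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin,
{\it Quantum toroidal $\gl_1$ and Bethe ansatz},
J. Phys. A {\bf 48} (2015), 244001; statement numbers refer to arXiv:1502.07194

\bibitem[FJMM2]{FJMM2} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin,
{\it Finite type modules and Bethe ansatz for quantum toroidal $\gl_1$},
Commun. Math. Phys. {\bf 356} (2017), 285--327

\bibitem[FKSW]{FKSW} B. Feigin, T. Kojima, J. Shiraishi and H. Watanabe,
{\it The integrals of motion for the deformed Virasoro algebra}, arXiv:0705.0427

\bibitem[MN]{MN} K. McGerty and T. Nevins,
{\it Kirwan surjectivity for quiver varieties},
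Invent. Math. {\bf 212} (2018), 161--187

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko,
{\it Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum},
Commun. Math. Phys. {\bf 288} (2009), 1--42

\bibitem[Ng]{Ng} A. Negut, {\it The shuffle algebra revisited},
Int. Math. Res. Notices (2014), no. 22, 6242--6275

\bibitem[NW]{NW} R. Nepomechie and C. Wang,
{\it Twisting singular solutions of Bethe's equations}, arXiv:1409.7382

\bibitem[PZZ]{PZZ} C. Peng, X. Zhang and Z. Zhang,
{\it Mapping AdS$_4$ quantum gravity via the Bethe Ansatz formula}, arXiv:2610.27097

\bibitem[T]{T} V. Tarasov,
{\it Completeness of the Bethe ansatz for the periodic isotropic Heisenberg model},
Rev. Math. Phys. {\bf 30} (2018), 1840018

\bibitem[TV]{TV} V. Tarasov and A. Varchenko,
{\it Bases of Bethe vectors and difference equations with regular singular points},
arXiv:q-alg/9504011
\end{thebibliography}
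\end{document}
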